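\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The enclosure method with a single echo. Refractive index, shape and travel times from one scalar back-scattering signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave in $\R^3$ is started by a smooth initial velocity $f$ supported in a small ball outside an unknown scatterer. Only its \emph{echo}, the scalar function $t\mapsto\int fu(\cdot,t)\,dx$, is recorded. We prove that \emph{every} bounded measurable refractive index is determined, among all such indices, by the echo of a Baire generic $f$. No smoothness, sign condition or condition on rays is needed. In this result the generic set depends on the index and the echo is recorded for all time. We also construct a residual set of sources, \emph{independent of the scatterer}, for which the echo over a \emph{finite} time interval gives the whole shape of an obstacle with unknown refractive index or unknown dissipative boundary condition. The same sources give the travel times between exterior points, and hence every simple sound speed.

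\noindent AMS: 35R30, 35L05, 35P25
\end{abstract}

\section{Introduction}

In \cite{I12} Ikehata applied the time domain enclosure method of \cite{I10} to back-scattering. A wave $u_f$ with $u_f(\cdot,0)=0$ and $\partial_tu_f(\cdot,0)=f$ is emitted from a ball $B$ and received on the same ball for $0<t<T$. The method uses the wave only through
\[
e_f(t)=\int f(x)u_f(x,t)\,dx,
\]
which we call the \emph{echo}. Indeed, its indicator function is
\begin{equation}\label{ind}
I_f(\tau)=\int_0^Te^{-\tau t}e_f(t)\,dt-\int f\,G_\tau f\,dx,
\end{equation}
where
\[
G_\tau f=\Phi_\tau*f,\qquad \Phi_\tau(x)=\frac{e^{-\tau|x|}}{4\pi|x|}.
\]
If $f$ has one sign and is bounded away from zero on $B$, the decay rate of $I_f$ gives one number, the distance from $B$ to the obstacle. Later papers extracted more from one wave, such as the geometry at the first reflection points \cite{I14} and enclosing spheres \cite{I18}; see the survey \cite{I20}.

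Behind these results lies the question whether one wave, emitted from outside, determines the scatterer. We give two affirmative answers for suitably chosen $f$. The first concerns an arbitrary refractive index. The second concerns the shape of both kinds of obstacles in \cite{I12}, and travel times. Both use only the echo, a function of one variable.

Throughout, $B_r(y)$ is the open ball with centre $y$ and radius $r$, and $B=B_{r_0}(0)$ with $r_0>0$ arbitrary. The sources are taken from the Fr\'echet space
\[
X=\{f\in C^\infty(\R^3;\R)\mid\supp f\subset\overline B\}.
\]
A subset of $X$ is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem it is then dense.

\subsection{Medium with a bounded measurable refractive index}

Let $K$ be a compact set such that $\overline B$ lies in the unbounded component of $\R^3\setminus K$. Let $\mathcal A(K)$ be the set of real $\alpha\in L^\infty(\R^3)$ with $\operatorname{ess\,inf}\alpha>0$ and $\alpha=1$ outside $K$. For $\alpha\in\mathcal A(K)$ let $u_f$ be the finite energy solution of
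\begin{equation}\label{wave}
\alpha(x)\partial_t^2u-\Delta u=0\ \text{ in }\R^3\times\,]0,\infty[,\qquad u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f,
\end{equation}
and denote its echo by $e_f^\alpha$.

\medskip
\noindent{\bf Inverse Problem I.} Determine $\alpha$ from $e_f^\alpha$ for one $f$.

\begin{theorem}\label{T1}
For every $\alpha\in\mathcal A(K)$ there is a residual set $\mathcal R_\alpha\subset X$ with the following property. If $f\in\mathcal R_\alpha$, $\alpha'\in\mathcal A(K)$ and
\[
e_f^{\alpha'}(t)=e_f^\alpha(t)\quad\text{for all }t>0,
\]
then $\alpha'=\alpha$ almost everywhere.
\end{theorem}

The medium may be discontinuous or trapping, the contrast may change sign, and no a priori bound on $\alpha'$ is assumed. The values of $u_f$ on $B$ determine the echo. So do its values on a smooth closed surface separating $K$ from $B$, by uniqueness for the exterior initial boundary value problem. Thus the theorem gives uniqueness for Inverse Problems II and II$'$ of \cite{I12}, with $T=\infty$ and $f\in\mathcal R_\alpha$.

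\begin{remark}
The operator $-\alpha^{-1}\Delta$ is self-adjoint in $L^2(\alpha\,dx)$. If $\mu_f$ is the spectral measure of the vector $f$, then $e_f^\alpha(t)=\int\lambda^{-1/2}\sin(t\sqrt\lambda)\,d\mu_f(\lambda)$. So one \emph{scalar} spectral measure determines a three-dimensional medium, as in the one-dimensional theorems of Borg, Marchenko and Krein.
\end{remark}

\begin{remark}
Some sources have to be excluded, since a radial $f$ gives the same echo for $\alpha$ and for its rotations about the origin. We do not prove that one $f$ serves all $\alpha$; see Section 4.
\end{remark}

We compare Theorem \ref{T1} with earlier results on few measurements. The method of Bukhgeim and Klibanov \cite{BK} needs initial data that do not vanish in the unknown region. Rakesh and Salo \cite{RS} determine a potential from two opposite plane waves. Oksanen, Rakesh and Salo \cite{ORS} determine smooth leading coefficients from finitely many plane waves and complementary solutions, under convexity, no-caustics and spanning conditions. Klibanov, Li and Niu \cite{KLN} treat one point source and a smooth index with regular geodesics, after a discretization in time.

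The closest results use specially designed sources. Helin, Lassas and Oksanen recover the scattering relation of a smooth metric from one pseudorandom \cite{HLO} or white noise \cite{HLO2} source spread over a surrounding surface. Feizmohammadi and Kian \cite{FK} recover a time-dependent potential from one source that superposes countably many wave packets. We owe to these papers the idea of packing countably many experiments into one.

All the works just mentioned observe the wave on a surface or an open set, and their wave speeds are regular. For a single coincident source and receiver, Rakesh \cite{R} proved uniqueness for radial potentials and for ordered pairs of potentials. Generic or random inputs are known to identify models with finitely many parameters \cite{Su,Ran}. We know of no earlier uniqueness theorem for an arbitrary bounded index from one exterior source of finite duration, even when the whole exterior wave is observed.

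\subsection{Shape of an obstacle from a finite time interval}

By an \emph{obstacle} we mean a nonempty bounded open set $D$ with smooth boundary, with $\R^3\setminus\overline D$ connected and $\overline D\cap\overline B=\emptyset$, together with one of the following laws from \cite{I12}.

\begin{itemize}
\item[(A)] The wave solves $\partial_t^2u=\Delta u$ outside $\overline D$, and $\partial_\nu u=\gamma\partial_tu+\beta u$ on $\partial D$. Here $\nu$ points out of $D$, $\gamma,\beta\in L^\infty(\partial D)$ are real and $\gamma\ge0$. Either (A1) $\operatorname{ess\,sup}\gamma<1$ or (A2) $\operatorname{ess\,inf}\gamma>1$.
\item[(B)] The wave solves \eqref{wave} with $\alpha\in\mathcal A(\overline D)$. Either (B1) $\operatorname{ess\,sup}_D\alpha<1$ or (B2) $\operatorname{ess\,inf}_D\alpha>1$.
\end{itemize}

\noindent{\bf Inverse Problem II.} Choose $f$ in advance. Reconstruct $D$ from $e_f$ on a finite time interval, without knowing the law or its coefficients.

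\medskip
A \emph{chain} $\mathcal C=(\rho;y_0,\dots,y_N)$, $N\ge0$, consists of a rational $\rho\in\,]0,r_0/4]$ and vertices $y_j\in\Q^3$ with $y_0=0$ and $|y_{j+1}-y_j|\le\rho$. It \emph{avoids} a set if that set is disjoint from the closure of
\[
U_{\mathcal C}=B\cup\bigcup_{j=0}^NB_{4\rho}(y_j).
\]
Given a chain and an integer $L\ge1$, we put $M=2^{N+1}L$.

\begin{theorem}\label{T2}
There is a residual set $\mathcal P\subset X$, depending only on $B$, with the following property. For each $f\in\mathcal P$, each chain $\mathcal C$ and each $L$ there is a sequence $\tau_n\to\infty$, determined by $f$, $\mathcal C$ and $L$ alone, such that
\begin{equation}\label{shape}
\lim_{n\to\infty}\frac1{2\tau_n}\log|I_f(\tau_n)|=-M-\dist(y_N,D)
\end{equation}
whenever $T\ge2M+L$ and $D$ is an obstacle such that $\mathcal C$ avoids $\overline D$ and $2\dist(y_N,D)<L$. For large $n$, $I_f(\tau_n)$ is positive in cases {\rm(A1), (B1)} and negative in cases {\rm(A2), (B2)}.
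\end{theorem}

Thus one indicator function, read along different sequences, gives the distance to $D$ from many different points. These may lie behind the obstacle or in its concavities.

The chains need not be known beforehand. The chain with $N=0$ avoids $\overline D$. If a chain avoids $\overline D$ and \eqref{shape} gives $\dist(y_N,D)>5\rho$, then every extension by one step also avoids $\overline D$. Continuing in this way one fills the exterior of $D$ with balls, and a finite time is enough to obtain $D$ exactly.

\begin{corollary}\label{C1}
Let $f\in\mathcal P$ and let $D$ be an obstacle with $\overline D\subset B_R(0)$. There is $T_0<\infty$, depending only on $B$, $R$ and the set $D$, with the following property. If an obstacle $D'$ with $\overline{D'}\subset B_R(0)$ has the same echo as $D$ on $]0,T_0[$, then $D'=D$. The laws of $D$ and $D'$ may differ.
\end{corollary}

Producing a virtual point source by Runge approximation is the basic idea of Ikehata's probe method \cite{I98}, which uses infinitely many measurements. Theorem \ref{T2} realizes it with one echo. The price is a long observation time: ours grows exponentially with $N$, and we do not claim that it is optimal.

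\subsection{Travel times from a finite time interval}

The same sources also see through a penetrable medium. For smooth $\alpha\in\mathcal A(K)$ let $d_\alpha$ be the distance on $\R^3$ defined by the metric $\alpha\,dx^2$.

\begin{theorem}\label{T3}
Let $f\in\mathcal P$, let $\mathcal C$ be a chain, let $y=y_i$ and $y'=y_N$ be distinct vertices, and let $L\ge1$ be an integer. There is a sequence $\tau_n\to\infty$, determined by these data alone, such that, with $\sigma_n=\tau_n+e^{-L\tau_n}$,
\[
\lim_{n\to\infty}\frac1{\tau_n}\log\Big(\Phi_{\tau_n}(y-y')+\frac{e^{2M\tau_n}}4\big(I_f(\tau_n)-I_f(\sigma_n)\big)\Big)=-d_\alpha(y,y')
\]
whenever $T\ge2M+L$, $\mathcal C$ avoids $K$, and $\alpha\in\mathcal A(K)$ is smooth with $d_\alpha(y,y')<L$.
\end{theorem}

A metric on a compact domain is \emph{simple} if the boundary is strictly convex and any two points are joined by a unique geodesic, which has no conjugate points.

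\begin{corollary}\label{C2}
Let $\Omega\supset K$ be a bounded convex domain with smooth boundary and $\overline\Omega\cap\overline B=\emptyset$. There is $T_0<\infty$, depending only on $B$, $K$ and $\Omega$, such that for every $f\in\mathcal P$ the map $\alpha\mapsto e_f^\alpha|_{]0,T_0[}$ is injective on the set of smooth $\alpha\in\mathcal A(K)$ for which $\alpha\,dx^2$ is simple on $\overline\Omega$.
\end{corollary}

Simple speeds were determined in \cite{HLO} from a singular source distributed over $\partial\Omega$ and observation on all of $\partial\Omega$. Here the source is smooth and lies in an arbitrarily small ball, and there is one receiver.

\subsection{Construction of the paper}

All the proofs rest on one observation. For $g\in X$ and $\tau\in\mathbb C$ we have $G_\tau\Delta g=\tau^2G_\tau g-g$. Hence for every real polynomial $P$,
\begin{equation}\label{filter}
P(\Delta)g\in X,\qquad G_\tau(P(\Delta)g)=P(\tau^2)\,G_\tau g\quad\text{in }\R^3\setminus B.
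\end{equation}
If $\tau^2$ is real and $|\tau|$ is large, then $(1-\tau^{-2}\Delta)f$ is close to $f$ and emits nothing at the frequency $\tau$. A small multiple of any other source can then be inserted at that frequency.

Theorem \ref{T1} is proved in Section 2, using imaginary $\tau$. The key step is Proposition \ref{key}. It shows that when the total field is real, agreement of \emph{one number} forces the scattered waves of two media to agree at large distances. Theorems \ref{T2} and \ref{T3} and their corollaries are proved in Section 3, using real $\tau$. There a Runge approximation of exponential cost makes a finite time sufficient. Section 4 contains two complements to Theorem \ref{T1} and some open problems.

\section{Proof of Theorem \ref{T1}}

\subsection{The echo at a real frequency}

Fix $R$ with $K\cup\overline B\subset B_R(0)$ and put $O=B_{R+1}(0)$. Functions on $K$ are extended by zero before $G_\tau$ is applied. For $k>0$ write $G=G_{-ik}$. It has the symmetric kernel $e^{ik|x-y|}/(4\pi|x-y|)$ and is compact on $L^2(K)$.

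We recall from \cite{CK} that for $F\in L^2(K)$ the function $z=GF$ belongs to $H^2_{\rm loc}(\R^3)$, solves $(\Delta+k^2)z=-F$, and has the form $e^{ik|x|}|x|^{-1}z_\infty(x/|x|)+O(|x|^{-2})$. Its flux is
\begin{equation}\label{flux}
\Im\int_{|x|=R}\overline z\,\partial_rz\,dS=k\|z_\infty\|^2_{L^2(S^2)}.
\end{equation}
By Rellich's lemma, if the flux vanishes then $z=0$ for $|x|\ge R$.

Let $V\in L^\infty(K)$ be real. Then $1-GV$ is invertible on $L^2(K)$. Indeed, an element of its kernel extends to a solution $z=G(Vz)$ of $(\Delta+k^2+V)z=0$ in $\R^3$. Its flux vanishes by Green's formula, so $z=0$ by Rellich's lemma and unique continuation. We may therefore define
\[
S_V(\varphi)=\int_KV\varphi\,(1-GV)^{-1}\varphi\,dx,\qquad\varphi\in L^2(K).
\]
There is no complex conjugation here, and $S_V(\varepsilon\varphi)=\varepsilon^2S_V(\varphi)$.

\begin{lemma}\label{echo}
If $e_f^\alpha=e_f^{\alpha'}$ on $]0,\infty[$, then for every $k>0$,
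\[
S_V(Gf)=S_{V'}(Gf),\qquad V=k^2(\alpha-1),\quad V'=k^2(\alpha'-1).
\]
\end{lemma}

\begin{proof}
Put $m=\alpha-1$. By conservation of energy, $W=\int_0^\infty e^{-\tau t}u_f\,dt$ converges in $H^1(\R^3)$ for $\tau>0$. It solves $(-\Delta+\tau^2\alpha)W=\alpha f=f$, so $W=G_\tau f-\tau^2G_\tau(mW)$. Hence
\begin{equation}\label{LS}
\int_0^\infty e^{-\tau t}e_f^\alpha\,dt-\int fG_\tau f\,dx=-\tau^2\int_Km\,G_\tau f\;(1+\tau^2G_\tau m)^{-1}G_\tau f\,dx
\end{equation}
whenever the inverse exists on $L^2(K)$. The compact operators $\tau^2G_\tau m$ are entire in $\tau$, and the inverse exists at each point $\tau=-ik$. By the analytic Fredholm theorem the right side of \eqref{LS} is meromorphic in $\mathbb C$. It is holomorphic at $-ik$, with value $S_V(Gf)$. The meromorphic functions belonging to $\alpha$ and $\alpha'$ agree for $\tau>0$ outside a discrete set, so they coincide.
\end{proof}

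\begin{lemma}\label{cont}
Fix $k$. If real functions $V_j$ converge weakly$^*$ to $V$ in $L^\infty(K)$ and $\varphi_j\to\varphi$ in $L^2(K)$, then $S_{V_j}(\varphi_j)\to S_V(\varphi)$.
\end{lemma}

\begin{proof}
Let $p_j=\varphi_j+G(V_jp_j)$. As $G$ is compact, every bounded subsequence of $(p_j)$ has a further subsequence converging in norm to some $p$. Along it $V_jp_j\to Vp$ weakly, so $p=\varphi+G(Vp)$. If $\|p_j\|\to\infty$ along a subsequence, the same argument applied to $p_j/\|p_j\|$ gives a unit vector in the kernel of $1-GV$, which is impossible. Thus $p_j\to p=(1-GV)^{-1}\varphi$. Then $p_j\varphi_j\to p\varphi$ in $L^1(K)$, and the claim follows.
\end{proof}

\subsection{A real total field}

The following is a form of the optical theorem, relative to the medium $V$.

\begin{proposition}\label{key}
Let $V,V'\in L^\infty(K)$ be real. Let $p\in H^2_{\rm loc}(O)$ be a \emph{real} solution of $(\Delta+k^2+V)p=0$ in $O$, and put $\varphi=p-G(Vp)$. Then $(\Delta+k^2)\varphi=0$ in $O$. If $S_{V'}(\varphi)=S_V(\varphi)$, then
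\begin{equation}\label{orth}
\int_K(V'-V)\,p\,\psi\,dx=0
\end{equation}
for every $\psi\in H^2_{\rm loc}(O)$ with $(\Delta+k^2+V')\psi=0$ in $O$.
\end{proposition}

\begin{proof}
The equation for $\varphi$ is immediate. Put $p'=(1-GV')^{-1}\varphi$ on $K$, and $F=(V'-V)p$. Note that $F$ is real. By the symmetry of $G$,
\begin{align*}
S_{V'}(\varphi)-S_V(\varphi)&=\int_KV'p'\,\big(p-G(Vp)\big)\,dx-\int_KVp\,\big(p'-G(V'p')\big)\,dx\\
&=\int_KFp'\,dx.
\end{align*}
Let $z=G(V'p'-Vp)$ on $\R^3$. On $K$ we have $z=p'-p$. Therefore
\begin{equation}\label{zeq}
(\Delta+k^2+V')z=-(V'p'-Vp)+V'(p'-p)=-F\quad\text{in }\R^3.
\end{equation}
Multiply \eqref{zeq} by $\overline z$, integrate over $B_R(0)$ and take imaginary parts. Since $F$ and $p$ are real, \eqref{flux} gives
\[
k\|z_\infty\|_{L^2(S^2)}^2=\Im\int_KFz\,dx=\Im\int_KFp'\,dx=\Im\big(S_{V'}(\varphi)-S_V(\varphi)\big).
\]
If the right side vanishes, then $z$ has compact support in $O$. Multiplying \eqref{zeq} by $\psi$ and integrating by parts gives \eqref{orth}.
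\end{proof}

\subsection{Choice of the total field and of the source}

We use the complex geometrical optics solutions of Sylvester and Uhlmann \cite{SU}; see \cite{H} for a short construction valid for bounded potentials. There is a constant $C_O$ with the following property. Let $q\in L^\infty(O)$, and let $\zeta\in\mathbb C^3$ satisfy $\zeta\cdot\zeta=0$ and $|\zeta|\ge\max(C_O\|q\|_\infty,1)$. Then $(\Delta+q)\psi=0$ has a solution
\[
\psi=e^{\zeta\cdot x}(1+r)\in H^2_{\rm loc}(O),\qquad\|r\|_{L^2(O)}\le C_O\|q\|_\infty/|\zeta|.
\]
For $\xi,\eta\in\R^3$ put
\[
\mathcal F_{\xi,\eta}(h)=\widehat h(\xi)+\widehat h(\eta),\qquad\widehat h(\xi)=\int_Khe^{-i\xi\cdot x}dx.
\]

\begin{lemma}\label{cgo}
Let $k>0$, $\xi\in\R^3$, $n\ge1$ and a real $V\in L^\infty(K)$ be given. There are $\eta\in\R^3$ with $|\eta|\ge n$ and a solution $\varphi$ of $(\Delta+k^2)\varphi=0$ in $O$ such that, for every real $V'\in L^\infty(K)$,
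\begin{equation}\label{sep}
\|V'\|_\infty\le nk^2\ \text{ and }\ S_{V'}(\varphi)=S_V(\varphi)\quad\Longrightarrow\quad|\mathcal F_{\xi,\eta}(V'-V)|<\frac1n.
\end{equation}
\end{lemma}

\begin{proof}
Take orthonormal vectors $\omega_1,\omega_2$ perpendicular to $\xi$. For large $s>0$ put
\[
a=(s^2+|\xi|^2/4)^{1/2}\omega_1,\qquad\zeta=a+i(s\omega_2-\xi/2),\qquad\zeta'=-a-i(s\omega_2+\xi/2),
\]
and $\eta=2s\omega_2$. Then $\zeta\cdot\zeta=\zeta'\cdot\zeta'=0$, $\zeta+\zeta'=-i\xi$ and $\overline\zeta+\zeta'=-i\eta$.

Let $e^{\zeta\cdot x}(1+r)$ be the solution for $q=k^2+V$. As $q$ is real,
\[
p=e^{\zeta\cdot x}(1+r)+e^{\overline\zeta\cdot x}(1+\overline r)
\]
is a real solution. Put $\varphi=p-G(Vp)$. This function does not depend on $V'$.

Suppose that $V'$ satisfies the hypotheses in \eqref{sep}, and let $\psi=e^{\zeta'\cdot x}(1+r')$ be the solution for $q=k^2+V'$. By Proposition \ref{key},
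\[
\int_K(V'-V)\big(e^{-i\xi\cdot x}(1+r)+e^{-i\eta\cdot x}(1+\overline r)\big)(1+r')\,dx=0.
\]
Hence $|\mathcal F_{\xi,\eta}(V'-V)|\le C/s$. Both $C$ and the required lower bound on $s$ depend only on $O$, $k$, $n$ and $\|V\|_\infty$. Now take $s$ large.
\end{proof}

The next lemma is a Runge approximation by \emph{real} sources.

\begin{lemma}\label{runge}
If $(\Delta+k^2)\varphi=0$ in $O$, then $\varphi|_K$ lies in the closure of $\{Gg|_K\mid g\in X\}$ in $L^2(K)$.
\end{lemma}

\begin{proof}
Regard $L^2(K)$ as a real Hilbert space. Suppose that $h\in L^2(K)$ satisfies $\Re\int_Kh\,Gg\,dx=0$ for all $g\in X$. It is enough to show that $\int_Kh\varphi\,dx=0$.

Put $z=Gh$. By the symmetry of $G$, $\Re z=0$ in $B$. By analyticity, $\Re z=0$ in the unbounded component of $\R^3\setminus K$. Thus $z$ is purely imaginary near $|x|=R$, and its flux \eqref{flux} vanishes. So $z$ has compact support in $O$, and
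\[
\int_Kh\varphi\,dx=-\int_O\varphi\,(\Delta+k^2)z\,dx=0.\qedhere
\]
\end{proof}

\subsection{The residual set}

Fix $\alpha$. For $\xi\in\Q^3$ and an integer $n\ge1$, let $\mathcal O_\alpha(\xi,n)$ be the set of $f\in X$ for which there are $k\ge n$ and $\eta$ with $|\eta|\ge n$ such that \eqref{sep} holds with $V=k^2(\alpha-1)$ and $\varphi=G_{-ik}f$.

\emph{This set is open.} Fix $k$ and $\eta$. We claim that the pairs $(V,\varphi)$ for which \eqref{sep} holds form an open subset of $L^\infty(K;\R)\times L^2(K)$. Let $(V_j,\varphi_j)\to(V,\varphi)$, and suppose that $V_j'$ violates \eqref{sep} for $(V_j,\varphi_j)$. A subsequence of $(V_j')$ converges weakly$^*$ to some $V'$ with $\|V'\|_\infty\le nk^2$. Then $|\mathcal F_{\xi,\eta}(V'-V)|\ge1/n$, and $S_{V'}(\varphi)=S_V(\varphi)$ by Lemma \ref{cont}. So $V'$ violates \eqref{sep} for $(V,\varphi)$, which proves the claim. Since $G_{-ik}:X\to L^2(K)$ is continuous, $\mathcal O_\alpha(\xi,n)$ is a union of open sets.

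\emph{This set is dense.} Let $\mathcal U$ be an open neighbourhood of $f\in X$. Choose $k\ge n$ so large that $f+k^{-2}\Delta f\in\mathcal U$. Take $\eta$ and $\varphi$ from Lemma \ref{cgo}, with $V=k^2(\alpha-1)$. By the claim above and Lemma \ref{runge}, there is $g\in X$ such that \eqref{sep} holds with $Gg$ in place of $\varphi$. For small $\varepsilon>0$,
\[
\tilde f=f+k^{-2}\Delta f+\varepsilon g\in\mathcal U.
\]
By \eqref{filter} with $\tau^2=-k^2$, we have $G\tilde f=\varepsilon Gg$ on $K$. Property \eqref{sep} is unchanged when $\varphi$ is multiplied by $\varepsilon$. Hence $\tilde f\in\mathcal O_\alpha(\xi,n)$.

It follows that $\mathcal R_\alpha=\bigcap_{\xi,n}\mathcal O_\alpha(\xi,n)$ is residual. Let $f\in\mathcal R_\alpha$, let $\alpha'$ have the same echo as $\alpha$, and put $h=\alpha'-\alpha$. Fix $\xi\in\Q^3$, and take $k_n,\eta_n$ as in the definition of $\mathcal O_\alpha(\xi,n)$. For $n\ge\|\alpha'-1\|_\infty$, Lemma \ref{echo} and \eqref{sep} give
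\begin{equation}\label{last}
k_n^2\,|\widehat h(\xi)+\widehat h(\eta_n)|<1/n.
\end{equation}
By the Riemann--Lebesgue lemma $\widehat h(\eta_n)\to0$. Thus the continuous function $\widehat h$ vanishes on $\Q^3$, and $h=0$. This proves Theorem \ref{T1}. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

In this section $\tau\ge1$ is real and $\Phi_\tau^y=\Phi_\tau(\cdot-y)$. For a given chain we put $E=\R^3\setminus U_{\mathcal C}$ and write $\|\cdot\|_E$ for the norm of $L^2(E)$. We shall twice use the following fact: if $(\Delta-\tau^2)z=0$, then $z(x)e^{i\tau s}$ is harmonic in $(x,s)\in\R^4$ and has modulus $|z(x)|$.

\subsection{Virtual point sources}

We derive a quantitative Runge approximation from a three-ball inequality by duality. This scheme is well known; see \cite{RuS}. What matters here is that the constants do not depend on $\tau$.

\begin{lemma}\label{virtual}
Let $y$ be a vertex of a chain with $N$ steps. For all $\tau\ge1$ and $0<\varepsilon\le1$ there is $g\in X$ such that
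\[
\|G_\tau g-\Phi_\tau^y\|_E\le C\varepsilon,\qquad\|g\|_{C^m}\le C_m\varepsilon^{1-2^N}\quad(m=0,1,\dots).
\]
The constants are independent of $\tau$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\psi\in L^2(E)$ be real and nonzero, and put $z=G_\tau\psi$. Then $\|z\|_{L^2(\R^3)}\le\|\psi\|_E$, and $Z=ze^{i\tau s}$ is harmonic in $U_{\mathcal C}\times\R$. Let $A_j(r)$ be the $L^2$ norm of $Z$ on the ball of $\R^4$ with centre $(y_j,0)$ and radius $r\le4\rho$. We have $A_j(r)\le\Lambda:=(8\rho)^{1/2}\|\psi\|_E$.

Expansion in homogeneous harmonic polynomials gives $A_j(r)^2=\sum_lc_lr^{2l+4}$ with $c_l\ge0$. By the Cauchy--Schwarz inequality,
\[
A_{j+1}(\rho)\le A_j(2\rho)\le A_j(\rho)^{1/2}A_j(4\rho)^{1/2}\le A_j(\rho)^{1/2}\Lambda^{1/2}.
\]
With $\theta=2^{-N}$ we obtain $A_j(\rho)\le A_0(\rho)^\theta\Lambda^{1-\theta}$ for all $j$. The mean value property now gives
\[
\Big|\int_E\psi\,\Phi_\tau^y\,dx\Big|=|z(y)|\le C\|z\|_{L^2(B_\rho(0))}^\theta\|\psi\|_E^{1-\theta}\le C\big(\varepsilon^{1-1/\theta}\|z\|_{L^2(B_\rho(0))}+\varepsilon\|\psi\|_E\big).
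\]
Apply the Hahn--Banach theorem to the functional $(z|_{B_\rho(0)},\psi)\mapsto z(y)$. It yields real $h\in L^2(B_\rho(0))$ and $b\in L^2(E)$ with $\|h\|_{L^2}\le C\varepsilon^{1-2^N}$ and $\|b\|_E\le C\varepsilon$ such that
\[
\int_E\psi\,\Phi_\tau^y\,dx=\int h\,G_\tau\psi\,dx+\int_Eb\psi\,dx
\]
for all $\psi$. That is, $\Phi_\tau^y=G_\tau h+b$ on $E$.

It remains to smooth $h$. Let $\chi\in C_0^\infty(B_\rho(0))$ be radial and nonnegative, with integral $1$. By the mean value property for $\Delta-\tau^2$, on $E$ we have
\[
G_\tau(\chi*h)=\kappa\,G_\tau h,\qquad\kappa=\int\chi(x)\frac{\sinh\tau|x|}{\tau|x|}\,dx\ge1.
\]
Take $g=\kappa^{-1}\chi*h$.
\end{proof}

\subsection{The set $\mathcal P$}

Fix a chain, vertices $y=y_i$ and $y'=y_N$ (possibly equal), and an integer $L\ge1$. Always write $\sigma=\tau+e^{-L\tau}$. Consider the conditions
\begin{equation}\label{slot}
\begin{aligned}
\|e^{M\tau}G_\tau f-(\Phi_\tau^y+\Phi_\tau^{y'})\|_E&<\tau e^{-L\tau},\\
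\|e^{M\tau}G_\sigma f-(\Phi_\sigma^y-\Phi_\sigma^{y'})\|_E&<\tau e^{-L\tau}.
\end{aligned}
\end{equation}
They do not involve the scatterer.

\begin{lemma}\label{dense}
For each $n\ge1$, the set of $f\in X$ satisfying \eqref{slot} for some $\tau>n$ is open and dense.
\end{lemma}

\begin{proof}
Openness is clear. Let $f\in X$ and let $\tau$ be large. Lemma \ref{virtual} with $\varepsilon=e^{-L\tau}$ gives $g_\pm\in X$ such that $\|g_\pm\|_{C^m}\le C_me^{(2^N-1)L\tau}$ and
\[
\|G_\tau g_+-(\Phi_\tau^y+\Phi_\tau^{y'})\|_E+\|G_\sigma g_--(\Phi_\sigma^y-\Phi_\sigma^{y'})\|_E\le Ce^{-L\tau}.
\]
Define
\begin{equation}\label{corr}
f_\tau=\Big(1-\frac\Delta{\tau^2}\Big)\Big(1-\frac\Delta{\sigma^2}\Big)f+e^{-M\tau}\,\frac{(\sigma^2-\Delta)g_++(\Delta-\tau^2)g_-}{\sigma^2-\tau^2}.
\end{equation}
By \eqref{filter}, on $E$ we have $e^{M\tau}G_\tau f_\tau=G_\tau g_+$ and $e^{M\tau}G_\sigma f_\tau=G_\sigma g_-$. So $f_\tau$ satisfies \eqref{slot} once $\tau>C$.

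The first term of \eqref{corr} tends to $f$ in $X$ as $\tau\to\infty$. Since $\sigma^2-\tau^2\ge2\tau e^{-L\tau}$ and $M=2^{N+1}L$, the second term is $O(\tau e^{-2^NL\tau})$ in every $C^m$. Thus $f_\tau\to f$.
\end{proof}

Let $\mathcal P$ be the intersection of these sets over the countably many choices of $(\mathcal C,i,L,n)$. It is residual. Elements of $\mathcal P$ are obtained from any $f\in X$ by applying the corrections \eqref{corr} one after another, with $\tau$ increasing fast enough. For $f\in\mathcal P$ we choose $\tau_n>n$ satisfying \eqref{slot}. These are the sequences in Theorems \ref{T2} and \ref{T3}; in Theorem \ref{T2} we take $i=N$.

\subsection{The indicator function as a quadratic form}

Assume that the chain avoids $\overline D$. The sign conditions are not used in this subsection. It therefore applies also to Theorem \ref{T3}, as case (B) with $D$ a small neighbourhood of $K$.

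In case (A) put $\mathcal H=H^1(\R^3\setminus\overline D)$ and
\begin{align*}
a(\varphi,\psi)&=\int_{\R^3\setminus\overline D}(\nabla\varphi\cdot\nabla\psi+\tau^2\varphi\psi)\,dx+\int_{\partial D}(\gamma\tau+\beta)\varphi\psi\,dS,\\
\ell_\varphi(\psi)&=\int_{\partial D}\big(\partial_\nu\varphi-(\gamma\tau+\beta)\varphi\big)\psi\,dS.
\end{align*}
In case (B) put $\mathcal H=H^1(\R^3)$ and
\[
a(\varphi,\psi)=\int_{\R^3}(\nabla\varphi\cdot\nabla\psi+\tau^2\alpha\varphi\psi)\,dx,\qquad\ell_\varphi(\psi)=\tau^2\int_D(1-\alpha)\varphi\psi\,dx.
\]
For large $\tau$ we have $a(\psi,\psi)\ge\frac12\|\psi\|^2_{\mathcal H}$; in case (A) this follows from the trace inequality and $\gamma\ge0$.

Call a real $\varphi\in L^2(E)$ \emph{incident} if $(\Delta-\tau^2)\varphi=0$ in the interior of $E$, which contains $\overline D$. For incident $\varphi$ let $z_\varphi\in\mathcal H$ solve $a(z_\varphi,\cdot)=\ell_\varphi$, and put
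\[
Q_\tau[\varphi]=\ell_\varphi(\varphi+z_\varphi).
\]

\begin{lemma}\label{form}
For large $\tau$ and incident $\varphi,\psi$,
\begin{equation}\label{lip}
|Q_\tau[\varphi]-Q_\tau[\psi]|\le C\tau^2(\|\varphi\|_E+\|\psi\|_E)\|\varphi-\psi\|_E.
\end{equation}
If $h\in L^2(\R^3)$ is real and vanishes on $E$, then as $\tau\to\infty$,
\begin{equation}\label{IQ}
I_h(\tau)=Q_\tau[G_\tau h]+O(\tau e^{-\tau T}).
\end{equation}
\end{lemma}

\begin{proof}
In case (B), $\|z_\psi\|_{L^2}\le C\|\psi\|_E$. In case (A), interior estimates for the harmonic function $\psi e^{i\tau s}$ give $|\psi|+|\nabla\psi|\le C\|\psi\|_E$ on $\partial D$, and hence $\|z_\psi\|_{\mathcal H}\le C\tau\|\psi\|_E$. In both cases the bilinear form $\ell_\varphi(\psi+z_\psi)$ is bounded by $C\tau^2\|\varphi\|_E\|\psi\|_E$. This implies \eqref{lip}.

Let $v=G_\tau h$. Green's formula gives $a(v,\psi)=\int h\psi\,dx-\ell_v(\psi)$ for $\psi\in\mathcal H$. Thus $W=v+z_v$ satisfies $a(W,\psi)=\int h\psi\,dx$, and
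\[
\int h(W-v)\,dx=a(W,z_v)=\ell_v(W)=Q_\tau[v].
\]
Let $w=\int_0^Te^{-\tau t}u_h\,dt$. Integration by parts in $t$, as in \cite{I12}, gives in case (B)
\[
a(w-W,\psi)=-e^{-\tau T}\int\alpha\,(\partial_tu_h+\tau u_h)(\cdot,T)\,\psi\,dx.
\]
In case (A) the same holds with $\alpha=1$ and the additional term $-e^{-\tau T}\int_{\partial D}\gamma u_h(\cdot,T)\psi\,dS$. Hence $\|w-W\|_{\mathcal H}=O(\tau e^{-\tau T})$. Since $I_h=\int h(w-v)\,dx$ by \eqref{ind}, we get \eqref{IQ}.
\end{proof}

Now let $f\in\mathcal P$ and $T\ge2M+L$. The norms $\|\Phi_\tau\|_{L^2(\R^3)}$ are bounded for $\tau\ge1$. So Lemma \ref{form} and \eqref{slot} give, along $\tau=\tau_n$,
\begin{align}
e^{2M\tau}I_f(\tau)&=Q_\tau[\Phi_\tau^y+\Phi_\tau^{y'}]+O(\tau^3e^{-L\tau}),\label{plus}\\
e^{2M\tau}I_f(\sigma)&=Q_\sigma[\Phi_\sigma^y-\Phi_\sigma^{y'}]+O(\tau^3e^{-L\tau}).\label{minus}
\end{align}

\subsection{Proof of Theorem \ref{T2}}

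We use the following case of Theorems 1.2 and 1.4 of \cite{I12}.

\begin{quote}
Let $D$ be an obstacle, let $h$ be the characteristic function of a ball $B'$ with $\overline{B'}\cap\overline D=\emptyset$, and let $T>2\dist(D,B')$. Then $(2\tau)^{-1}\log|I_h(\tau)|\to-\dist(D,B')$ as $\tau\to\infty$. For large $\tau$, $I_h(\tau)$ is positive in cases (A1), (B1) and negative in cases (A2), (B2).
\end{quote}

Take $y=y'=y_N$ and $B'=B_\rho(y)$, so that $\dist(D,B')=\dist(y,D)-\rho$. On $E$ we have
\[
G_\tau h=\kappa(\tau)\Phi_\tau^y,\qquad\kappa(\tau)=\int_{|x|<\rho}\frac{\sinh\tau|x|}{\tau|x|}\,dx,
\]
and $\tau^{-1}\log\kappa(\tau)\to\rho$. The remainder in \eqref{IQ} is exponentially smaller than $|I_h(\tau)|$. Therefore $Q_\tau[\Phi_\tau^y]$ eventually has the sign of $I_h(\tau)$, and
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log|Q_\tau[\Phi_\tau^y]|=-\dist(y,D).
\]
By \eqref{plus}, $e^{2M\tau}I_f(\tau)=4Q_\tau[\Phi_\tau^y]+O(\tau^3e^{-L\tau})$ along $\tau_n$. The error is negligible because $L>2\dist(y,D)$. This proves \eqref{shape} and the statement on signs. \qed

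\subsection{Proof of Theorem \ref{T3}}

With $m=\alpha-1$ we have
\[
Q_\tau[\varphi]=-\tau^2\int m\varphi^2dx+\tau^4\int m\varphi\,(-\Delta+\tau^2\alpha)^{-1}(m\varphi)\,dx.
\]
On $L^2(\R^3)$ the inverse has norm $O(\tau^{-2})$, and its derivative in $\tau$ has norm $O(\tau^{-3})$. Also $\Phi_\tau$ and $\partial_\tau\Phi_\tau$ are bounded in $L^2$. So the derivative of $\tau\mapsto Q_\tau[\Phi_\tau^y-\Phi_\tau^{y'}]$ is $O(\tau^2)$, and we may replace $\sigma$ by $\tau$ on the right side of \eqref{minus}.

The function $\Gamma_\tau(\cdot,y')=\Phi_\tau^{y'}+z_{\Phi_\tau^{y'}}$ is the Green function of $-\Delta+\tau^2\alpha$. It satisfies
\[
\Gamma_\tau(y,y')-\Phi_\tau(y-y')=-\tau^2\int m\,\Phi_\tau^y\,\Gamma_\tau(\cdot,y')\,dx.
\]
The right side is the symmetric bilinear form of $Q_\tau$ evaluated at $(\Phi_\tau^y,\Phi_\tau^{y'})$. Subtracting \eqref{minus} from \eqref{plus}, we obtain along $\tau_n$
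\begin{equation}\label{green}
\Phi_\tau(y-y')+\frac{e^{2M\tau}}4\big(I_f(\tau)-I_f(\sigma)\big)=\Gamma_\tau(y,y')+O(\tau^3e^{-L\tau}).
\end{equation}

Let $H(t,x,x')$ be the fundamental solution of $\partial_t-\alpha^{-1}\Delta$. As $\alpha(y')=1$,
\[
\Gamma_\tau(y,y')=\int_0^\infty e^{-\tau^2t}H(t,y,y')\,dt.
\]
Varadhan's theorem \cite{V} states that $-4t\log H(t,y,y')\to d^2$ as $t\to0$, where $d=d_\alpha(y,y')$. By the maximum principle $H(t,y,y')$ is bounded for $t\ge t_0>0$, so these times contribute $O(e^{-\tau^2t_0})$. The minimum of $\tau^2t+d^2/(4t)$ is $\tau d$, attained at $t=d/(2\tau)$. It follows that $\tau^{-1}\log\Gamma_\tau(y,y')\to-d$. Since $d<L$, the theorem follows from \eqref{green}. \qed

\subsection{Proof of the corollaries}

\begin{lemma}\label{cover}
Let $Y$ be a compact subset of the unbounded component of $\R^3\setminus K$. There are $\rho$, $N_0$ and an open set $Y_1\supset Y$ with the following property. Any two rational points of $Y_1$ occur as $y_i$ and $y_N$ in a chain $(\rho;y_0,\dots,y_N)$ with $N\le N_0$ and $\dist(y_j,K)>5\rho$ for all $j$.
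\end{lemma}

\begin{proof}
The set $Y\cup\{0\}$ lies in a compact connected subset $Y'$ of that component. Choose a rational $\rho\le r_0/4$ with $0<6\rho<\dist(Y',K)$. Cover $Y'$ by $n_0$ balls of radius $\rho/2$ with rational centres, each meeting $Y'$ and one centred at $0$. Let $Y_1$ be their union. Its points are within $\rho$ of $Y'$. Any two of the balls are linked by a sequence of overlapping ones, whose consecutive centres are less than $\rho$ apart. So $N_0=2n_0+1$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
As $\partial D$ is smooth, there is $\delta>0$ such that each $b\in\partial D$ is the unique point of $\overline D$ nearest to $b+\delta\nu(b)$. Apply Lemma \ref{cover} with $K=\overline D$ and
\[
Y=\{y\mid|y|\le R+\delta,\ \dist(y,D)\ge\delta\}.
\]
Take an integer $L>2(N_0\rho+R)$ and put $T_0=(2^{N_0+2}+1)L$.

Consider one of the chains given by the lemma. It avoids $\overline D$, and its initial part $(\rho;y_0)$ avoids $\overline{D'}$. Suppose that $(\rho;y_0,\dots,y_j)$ avoids $\overline{D'}$. The two obstacles have the same indicator function for $T=T_0$, so Theorem \ref{T2} gives $\dist(y_j,D')=\dist(y_j,D)>5\rho$. Hence $(\rho;y_0,\dots,y_{j+1})$ avoids $\overline{D'}$. By induction and continuity,
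\[
\dist(\cdot,D')=\dist(\cdot,D)\quad\text{on }Y.
\]

Let $x\in B_R(0)\setminus\overline D$. Either $x\in Y$, or $x\in B_\delta(y)$ for a point $y=b+\delta\nu(b)\in Y$. In both cases $x\notin\overline{D'}$. Thus $\overline{D'}\subset\overline D$.

For $b\in\partial D$, some point of $\overline{D'}$ is at distance $\delta$ from $b+\delta\nu(b)$. It lies in $\overline D$, so it is $b$. Thus $\partial D\subset\overline{D'}$. The connected unbounded set $\R^3\setminus\overline{D'}$ therefore misses $\partial D$, and so misses $\overline D$. We conclude that $\overline D=\overline{D'}$, and hence $D=D'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Apply Lemma \ref{cover} with $Y=\partial\Omega$. We have $\alpha=1$ on the polygon through the vertices of each chain given by the lemma, so $d_\alpha(y_i,y_N)\le N_0\rho$. Take an integer $L>N_0\rho$ and put $T_0=(2^{N_0+2}+1)L$. By Theorem \ref{T3} and continuity, the echo on $]0,T_0[$ determines $d_\alpha$ on $\partial\Omega\times\partial\Omega$.

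The nearest point projection onto $\overline\Omega$ does not increase Euclidean length, and $\alpha=1$ outside $\Omega$. So this restriction of $d_\alpha$ is the boundary distance function of $(\overline\Omega,\alpha\,dx^2)$. By Mukhometov's theorem \cite{M} (see also \cite{C}), two conformal simple metrics with the same boundary distance function are equal.
\end{proof}

\section{Remarks and open problems}

\subsection{Two complements to Theorem \ref{T1}}

One echo can determine two coefficients. Let $e_f^{\alpha,q}$ be the echo for the equation $\alpha\partial_t^2u-\Delta u+qu=0$, where $\alpha\in\mathcal A(K)$ and $q\in L^\infty(K)$ is real.

\begin{theorem}
For every such pair $(\alpha,q)$ there is a residual set of $f\in X$ for which $e_f^{\alpha,q}$ on $]0,\infty[$ determines $(\alpha,q)$ among all such pairs.
\end{theorem}

\begin{proof}
Repeat Section 2 with $V=k^2(\alpha-1)-q$. The wave grows at most exponentially, so the proof of Lemma \ref{echo} works for large $\tau$, with $\tau^2m+q$ in place of $\tau^2m$. The other lemmas were proved for arbitrary real $V$. Put $h=\alpha'-\alpha$ and $b=q'-q$. For $n\ge\|\alpha'-1\|_\infty+\|q'\|_\infty$, inequality \eqref{last} becomes
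\[
|k_n^2\mathcal F_{\xi,\eta_n}(h)-\mathcal F_{\xi,\eta_n}(b)|<1/n.
\]
Divide by $k_n^2\ge n^2$ and let $n\to\infty$. This gives $\widehat h(\xi)=0$ for all $\xi\in\Q^3$, so $h=0$. The same inequality then gives $b=0$.
\end{proof}

Next, the quantifiers in Theorem \ref{T1} can be partly exchanged. Let $\mathcal Y$ be the Polish space of continuous indices in $\mathcal A(K)$ with the uniform topology, or that of smooth ones with the $C^\infty$ topology. By Subsection 2.4, each set $\{(\alpha,f)\mid f\in\mathcal O_\alpha(\xi,n)\}$ is open and dense in $\mathcal Y\times X$. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}, there is a residual set of $f$ each of which lies in $\mathcal R_\alpha$ for a residual set of $\alpha\in\mathcal Y$. Such an $f$ can be taken in $\mathcal P$ as well.

\subsection{Some open problems}

\noindent$\bullet$ Is there one $f\in X$ for which $\alpha\mapsto e_f^\alpha$ is injective on all of $\mathcal A(K)$? The incident field in Lemma \ref{cgo} is adapted to $\alpha$, so our proof does not decide this. Nor does it apply to a prescribed plane wave or point source.

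\medskip
\noindent$\bullet$ Does Theorem \ref{T1} hold with a finite observation time?

\medskip
\noindent$\bullet$ What is the least time in Corollary \ref{C1}? A natural candidate is twice the largest distance from $B$ to a point of $\partial D$, measured along paths outside $D$.

\medskip
\noindent$\bullet$ The information is carried by exponentially small parts of the echo, and we have proved no stability estimate. What is the best stability that a single source can give?

\end{document}
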